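\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,sectsty,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\CF}{\widehat{CF}}
\newcommand{\gr}{\widetilde{gr}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}
\allsectionsfont{\mdseries\itshape}
\sectionfont{\centering\mdseries\itshape}

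\title{The reduced anti-diagonal filtration: a direct proof of invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tweedy showed that, over a field, the reduced anti-diagonal filtration on the Heegaard Floer complex of the branched double cover of a knot is a knot invariant up to filtered chain homotopy. We give a short proof which works over $\Z$ and does not use the unreduced theory. The complex is built from a bridge diagram by omitting one underpass and one overpass. We show that any such pair may be omitted. Each Reidemeister move can then be carried out on an omitted arc, where it has no effect.
\end{abstract}

\section{INTRODUCTION}

Fix a knot $K\subset S^3$ with branched double cover $\Sigma(K)$. A bridge diagram for $K$ lifts to a Heegaard diagram for $\Sigma(K)$ once an underpass and an overpass are left out. The symmetric product of the Heegaard surface contains a divisor $\nabla$, the \emph{anti-diagonal}, and intersection numbers with $\nabla$ filter the complex $\CF(\Sigma(K))$. This structure goes back to Manolescu \cite{Ma} and to Seidel and Smith \cite{SS}. Following a suggestion in \cite{Ma}, Tweedy \cite{T2} associated two absolute filtrations, $\underline{R}$ and $\underline{\rho}=\underline{R}-\gr$, to each plat presentation of $K$ satisfying a condition called reducibility. Here $\gr$ is the absolute grading of Ozsv\'ath and Szab\'o \cite{OS2}. His main result \cite[Theorem 1.0.3]{T2} is that over a field both filtered chain homotopy types depend only on $K$.

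Tweedy's proof has three stages. The first, which occupies \cite{T1}, treats an unreduced complex for $\Sigma(K)\#(S^2\times S^1)$ by following generators through the Birman moves along explicit 3-gons. The second uses further 3-gons and an auxiliary link to identify that complex with the tensor product of the reduced one and a complex of rank two. The third cancels the extra factor, using the classification of filtered complexes over a field.

We use none of these stages. In Section \ref{sec:filt} we define $R$ and $\rho=R-\gr$ for every bridge diagram, and we check in Lemma \ref{lem:compare} that they extend $\underline{R}$ and $\underline{\rho}$. We then prove the following.

\begin{thm}\label{thm:main}
Take a bridge diagram for $K$ with at least two bridges. Omit any underpass and any overpass, and give the resulting Heegaard diagram $\mathcal{H}$ any basepoint. For $F=R$ and for $F=\rho$, the $F$-filtered chain homotopy type of $\CF(\mathcal{H};\Z)$ depends only on $K$. The equivalences preserve $\gr$ and the splitting by $\mathrm{Spin}^c$ structures.
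\end{thm}

Tensoring with a field gives Tweedy's theorem, and with it the invariance of his spectral sequence.

\begin{cor}
Let $\mathcal{H}$ and $\mathcal{H}'$ be the Heegaard diagrams which \cite{T2} associates to two reducible plat presentations of $K$, and let $\mathbb{F}$ be a field, or any commutative ring. Then $\CF(\mathcal{H};\mathbb{F})$ and $\CF(\mathcal{H}';\mathbb{F})$ are filtered chain homotopy equivalent, both for $\underline{R}$ and for $\underline{\rho}$.
\end{cor}

The proof rests on two observations. First, the normalization of $\underline{R}$, which in \cite{T2} involves a braid word and a writhe, can be read off from the arcs which are kept. It vanishes on arcs lying in the real line. Second, an omitted arc can be rerouted without changing the filtered complex at all. So the main task is to change which arc is omitted (Proposition \ref{prop:exchange}), and this can be done with the arcs in the real line. The only other move to check is a stabilization at the basepoint.

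Several ingredients come from earlier work. The volume form is Manolescu's \cite{Ma}, as reduced in \cite{T2}, and graded submanifolds are taken from Seidel \cite{Se1}. The factor $\Delta$ by which we normalize the form is familiar from Thomae's formula \cite{Mu}. The handleslides in Proposition \ref{prop:exchange} are essentially those of \cite[Lemma 3.9.2]{T2}, which exchanges the last two pairs of arcs in a special diagram. Remark 3.9.3 there asserts, without proof, that other pairs satisfying a reducibility condition could be omitted. For unfiltered complexes, exchanging circles and moving the basepoint by handleslides appear in \cite[\S2.1, \S7]{OS1}. Hendricks, Lipshitz and Sarkar \cite{HLS} and Kang \cite{Ka} use bridge moves to prove invariance of an equivariant theory built from the same diagrams, and the device of moving a stabilization by slides appears in \cite{Ka}.

\begin{rmk}\label{rmk:type}
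We call a map of $\gr$-degree $d$ \emph{filtered} if it does not increase $\rho$, or equivalently if it raises $R$ by at most $d$. Two complexes have the same \emph{type} if there are filtered chain maps of degree zero between them which are inverse up to filtered homotopies. Such maps are filtered chain homotopy equivalences for both $R$ and $\rho$ in the sense of \cite[\S2.3]{T1}, where a homotopy may raise the filtration level by one.
\end{rmk}

\section{HEEGAARD FLOER THEORY}\label{sec:HF}

We list the facts we need from \cite{OS1}. Let $(\Sigma;\ba;\bb;z)$ be a pointed genus $g$ Heegaard diagram for a rational homology sphere. It has no periodic domains, so it is admissible. Fix a complex structure $j$ on $\Sigma$ and an open set $V\subset\Sym^g(\Sigma)$ which contains the diagonal and $\{z\}\times\Sym^{g-1}(\Sigma)$, and whose closure misses the tori in use. The complex $\CF(\ba,\bb)$ is defined over $\Z$ using a generic family $J$ of nearly symmetric almost complex structures. These agree with the standard structure $\Sym^g(j)$ on $V$ \cite[\S3]{OS1}.

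The maps below count holomorphic polygons with $n_z=0$, and they respect $\mathrm{Spin}^c$ structures. A counted polygon of Maslov index $\mu$ lowers $\gr$ by $\mu$ \cite[\S7]{OS2}. We compute $\mu$ with the conformal structure of the domain fixed, so rigid 4-gons have $\mu=-1$.

\begin{enumerate}[(H1)]
\item \cite[\S6, \S7]{OS1} A sufficiently small deformation of $j$, $J$ and the circles does not change the complex. Changing $J$ with $j$ and $V$ fixed, or making a Hamiltonian finger move, induces a chain homotopy equivalence. The maps and homotopies count strips of index $0$ and $-1$. For a finger move, one side of the strip follows the moving torus.

\item \cite[\S8, \S9]{OS1} Let $\bg$ be obtained from $\bb$ by a pointed handleslide, perturbed so that each $\gamma_i$ meets $\beta_i$ in two points and misses the other $\beta_k$. Let $\bd$ be a sufficiently small Hamiltonian translate of $\bb$, meeting both $\bb$ and $\bg$ in this way. Counting 3-gons with a corner at the top generator of $\T_{\bb}\cap\T_{\bg}$ gives a chain map $f_{\bb\bg}:\CF(\ba,\bb)\to\CF(\ba,\bg)$, and similarly for the other pairs. Counting 4-gons with two corners at top generators gives a homotopy
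\[ f_{\bg\bd}\circ f_{\bb\bg}\simeq\pm f_{\bb\bd}. \]
Moreover $f_{\bb\bd}=N(1+L)$, where $N$ is the nearest-point bijection up to signs, and $L$ is nilpotent because it strictly lowers an area filtration. The same holds for handleslides of $\ba$.

\item \cite[Theorem 10.1]{OS1} Let $B\subset\Sigma$ be a disk which misses the circles, with $z\in\partial B$. Replace $B$ by a punctured torus $E$ containing two new circles which meet in one point $c$. Take $J$ to be standard at tuples with an entry near $B$. Perturb the standard structure on the new symmetric product only within $\Sym^g(\Sigma\setminus B)\times E$, making it $J\times j$ where the last entry is near $c$ and cutting off in the $E$ direction. Then $\bx\mapsto\bx\cup c$ is a chain isomorphism preserving $\gr$. (A strip with $n_z=0$ misses $\partial E$, and its coordinate in $E$ is constant.)
\end{enumerate}

\section{THE REDUCED FILTRATION OF A BRIDGE DIAGRAM}\label{sec:filt}

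\subsection{Bridge diagrams}

A \emph{bridge diagram} is a knot diagram in $\C$, divided by a set $\tau$ of $2g+2\geq4$ points into smooth arcs which are alternately underpasses $a_0,\dots,a_g$ and overpasses $b_0,\dots,b_g$. At every crossing a $b$-arc passes over an $a$-arc. We allow corners at $\tau$, provided the two arcs leave in different directions. Label the points of $\tau$ alternately $+$ and $-$ along the knot, so that every arc has one endpoint of each sign.

Let $P_\pm(t)$ be the monic polynomial whose roots are the points of sign $\pm$, and let $\Delta_\pm$ be the Vandermonde product of those points. Put $P=P_-P_+$ and $\Delta=\Delta_-\Delta_+$. The number $\Delta$ is defined up to sign.

Let $\Sigma$ be the closed genus $g$ curve $u^2+P(t)=0$, with involution $\iota(t,u)=(t,-u)$. The preimages of $a_i$ and $b_i$ are $\iota$-invariant circles $\alpha_i$ and $\beta_i$. They bound the lifts of the bridge disks in the two handlebodies of $\Sigma(K)$, and each family of $g+1$ circles cuts $\Sigma$ into two planar pieces. So omitting one circle from each family gives a Heegaard diagram for the rational homology sphere $\Sigma(K)$.

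\subsection{Gradings on tori}

The anti-diagonal $\nabla\subset\Sym^g(\Sigma)$ consists of the tuples containing a pair $\{x,\iota x\}$. Consider the form
\[ \Theta=\prod_{i<k}(t_i-t_k)\ \frac{dt_1}{u_1}\wedge\dots\wedge\frac{dt_g}{u_g}. \]
Up to sign it is the wedge product of the forms $\sum_i t_i^m\,dt_i/u_i$ for $0\le m<g$, so it is holomorphic on all of $\Sym^g(\Sigma)$. Its divisor is $\nabla$. Indeed, it is nonzero where the $t_i$ are distinct, since $dt/u$ has no finite zeros and $t^{g-1}dt/u$ has none at infinity. At a generic point of the diagonal, $(t_1-t_2)\,dt_1\wedge dt_2=\pm\, d(t_1+t_2)\wedge d(t_1t_2)$ is nonzero. At a generic point of $\nabla$, the factor $t_1-t_2$ is a local equation for $\nabla$.

\begin{df}
A \emph{graded system} is a $g$-tuple $\bg$ of attaching circles in $\Sigma$ with $\T_{\bg}\cap\nabla=\emptyset$, together with a continuous function $\vartheta_{\bg}:\T_{\bg}\to\R$ such that
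\[ \Delta\cdot\Theta(v_1,\dots,v_g)^2\in\R\, e^{2\pi i\vartheta_{\bg}(\bx)} \]
whenever $v_1,\dots,v_g$ is a basis of $T_{\bx}\T_{\bg}$. The circles need not be $\iota$-invariant.
\end{df}

A small perturbation of a graded system is again graded, by continuity. Let $\bx=\{x_1,\dots,x_g\}$ be a transverse intersection point of the tori of two graded systems $\bb$ and $\bg$. Let $\pi c_k\in(0,\pi)$ be the counterclockwise angle at $x_k$ from the $\beta$-circle to the $\gamma$-circle, and set
\begin{equation}\label{eq:R}
R(\bx)=\vartheta_{\bg}(\bx)-\vartheta_{\bb}(\bx)+\sum_{k=1}^g\Big(\frac12-c_k\Big).
\end{equation}
Rotating each $v_k$ through $\pi c_k$ multiplies $\Theta^2$ by $e^{2\pi i\sum c_k}$, so $R(\bx)\in\frac12\Z$. In particular, $R$ is constant under deformations which preserve transversality.

From now on we take the set $V$ of Section \ref{sec:HF} to contain $\nabla$. This is allowed because all our tori miss $\nabla$.

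\begin{lem}\label{lem:index}
Let $\psi$ be a Whitney polygon with sides on graded tori, inputs $\bx_1,\dots,\bx_k$ and output $\by$. Then
\[ R(\by)-\frac g2=\sum_{i=1}^k\Big(R(\bx_i)-\frac g2\Big)-\mu(\psi)-2\,\psi\cdot\nabla. \]
The same holds if a side follows a continuous family of graded tori. Consequently, each map counting holomorphic polygons in Section \ref{sec:HF} is filtered, provided the top generators it uses have $R\le g/2$.
\end{lem}

\begin{proof}
Write $\psi^*\Theta=h\,\Theta_0$, where $\Theta_0$ is a nowhere vanishing volume form along $\psi$. Suppose first that we grade the sides using $\Theta_0$. Then $g/2-R$ is the cohomological degree of a corner. The formula without its last term is the index formula for graded polygons \cite[Proposition 11.13]{Se2}, which says that $\mu$ is the degree of the output minus the degrees of the inputs.

Apart from terms which do not involve the gradings, $\sum R(\bx_i)-R(\by)$ is the total change of the gradings along the sides, traversed counterclockwise. Replacing $\Theta_0$ by $\Theta$ increases this by twice the winding number of $h$, and that winding number is $\psi\cdot\nabla$. This proves the formula.

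A $J$-holomorphic polygon is holomorphic in the usual sense near $\nabla$, so $\psi\cdot\nabla\ge0$. If every input other than $\bx$ has $R\le g/2$, we get $R(\by)\le R(\bx)-\mu(\psi)$. Since $\gr(\by)=\gr(\bx)-\mu(\psi)$, this says that $\rho(\by)\le\rho(\bx)$.
\end{proof}

\subsection{The canonical grading}\label{sec:canon}

Consider the overpasses $b_1,\dots,b_g$ which are kept; underpasses are treated in the same way. Let $p_i$ and $q_i$ be the negative and positive endpoints of $b_i$, and let $t_i$ parametrize $b_i$. The functions
\[ \Omega_\pm=\prod_{i<k}(t_i-t_k)\prod_{i}\frac{\dot t_i}{P_\pm(t_i)} \]
are nonzero on the interior of the cube $b_1\times\dots\times b_g$, and their arguments extend continuously to the closed cube. Define $2\pi\vartheta^-$ at a point of the cube to be the change in $\arg\Omega_-$ along a path from the corner $(p_1,\dots,p_g)$ to that point. Define $2\pi\vartheta^+$ in the same way, using $\Omega_+$ and the corner $(q_1,\dots,q_g)$. Put
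\[ \vartheta_{\bb}=\vartheta^-+\vartheta^+, \]
and pull this function back to $\T_{\bb}$.

This is a grading. The torus misses $\nabla$ because the arcs are disjoint, and $\Omega_-\Omega_+=\pm\Theta^2$. Also $\dot t_i/(t_i-p_i)$ becomes real as $t_i\to p_i$. So at the negative corner $\Omega_-$ has the same argument, modulo $\pi$, as
\[ \prod_{1\le i<k\le g}(p_i-p_k)\Big/\prod_{i=1}^gP_-'(p_i)=\pm\,\Delta_-^{-1}. \]
The same holds for $\Omega_+$ at the positive corner, so $2\pi\vartheta_{\bb}\equiv\arg(\Delta\Theta^2)$ modulo $\pi$.

The grading $\vartheta_{\bb}$ depends only on the labelled set $\tau$ and the arcs which are kept. It varies continuously with them, and it is unchanged if all signs are reversed. \emph{It is identically zero when $\tau$ and these arcs lie in $\R$}, since then $\Omega_\pm$ are real.

With these gradings on $\T_{\ba}$ and $\T_{\bb}$, Equation \ref{eq:R} defines $R$ on the generators of $\CF(\ba,\bb)$, and we set $\rho=R-\gr$. The differential is filtered by Lemma \ref{lem:index}.

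We now recall Tweedy's definition \cite[\S1, \S3.6]{T2}, which follows \cite[\S7]{Ma}. Let $\sigma\in B_{2g+2}$ be a braid with plat closure $K$, where the generator $\sigma_k$ acts on $\C$ by a counterclockwise half-twist. The underpasses are real intervals and the overpasses are their images under $\sigma$. The rightmost interval and its image are omitted. Lift $\frac1{2\pi}\arg\Theta^2$ to a constant $\lambda_{\ba}$ on $\T_{\ba}$, and continue this lift along the braid to a function $\lambda_{\bb}$ on $\T_{\bb}$. Then $\underline{R}$ is the resulting absolute Maslov index plus a shift:
\[ \underline{R}(\bx)=\Big(g+\lambda_{\bb}(\bx)-\lambda_{\ba}-\sum_kc_k\Big)+\frac{e-w-2g}{4}. \]
Here $e$ is the exponent sum of $\sigma$ and $w$ is the writhe of its plat closure. (The Maslov index is also given by a combinatorial formula in \cite{T2}, which we do not need.)

\begin{lem}\label{lem:compare}
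For the diagram of a braid, $R=\underline{R}$.
\end{lem}

\begin{proof}
Carry the signs on $\tau$ along the strands of $\sigma$, so that two strands have the same sign exactly when the knot runs through them in the same direction. Let $e_\parallel$ be the exponent sum of those letters which exchange points of the same sign. A letter $\sigma_k^{\pm1}$ of this kind changes $\arg\Delta$ by $\pm\pi$ and contributes $\mp1$ to $w$. (For example, $\sigma_2^3$ closes to the left-handed trefoil.) Any other letter $\sigma_k^{\pm1}$ leaves $\arg\Delta$ unchanged and contributes $\pm1$ to $w$. Hence $e-w=2e_\parallel$.

As the arcs move along the braid, $\vartheta-\lambda$ is a continuous lift of $\frac1{2\pi}\arg\Delta$ modulo $\frac12$. At the start the arcs are real, so $\vartheta=0$. Therefore $\vartheta_{\bb}=\lambda_{\bb}-\lambda_{\ba}+e_\parallel/2$. Also $\vartheta_{\ba}=0$. Substituting in Equation \ref{eq:R} gives the result.
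\end{proof}

\section{INVARIANCE}

\subsection{Filtered Heegaard moves}

\begin{lem}\label{lem:moves}
Let $\ba$ and $\bb$ be graded systems forming a pointed diagram for $\Sigma(K)$. The type of $\CF(\ba,\bb)$ is independent of $J$, and it is unchanged by:
\begin{enumerate}[(i)]
\item a deformation of $\tau$, the graded systems and the basepoint, through transverse pointed diagrams;
\item a pointed isotopy of either system through graded systems;
\item a pointed handleslide from one graded system to another, if the two gradings agree on the common part of the two tori.
\end{enumerate}
\end{lem}

In (iii) we view the new circle $\gamma_1$ as a band sum of $\beta_1$ with a parallel copy of $\beta_2$. Thus $I=\gamma_1\cap\beta_1$ is an arc, and the common part $I\times\beta_2\times\dots\times\beta_g$ is connected. It is enough for the gradings to agree at one of its points.

\begin{proof}
The maps and homotopies in (H1) are filtered by Lemma \ref{lem:index}, which gives independence of $J$. A small deformation changes neither the complex nor $R$, so the type is locally constant in (i), hence constant. A generic isotopy is a sequence of such deformations and of small finger moves or their inverses. This gives (ii).

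For (iii), put $\bg$ and $\bd$ in the position of (H2) by small perturbations, with the intersections of $\gamma_1$ with $\beta_1$ and $\delta_1$ near $I$. At any intersection point of two of the tori $\T_{\bb}$, $\T_{\bg}$, $\T_{\bd}$, the two gradings then differ by less than $\frac12$. Equation \ref{eq:R} gives $R<(g+1)/2$ at such a point, and so $R\le g/2$. By Lemma \ref{lem:index}, all the maps and the homotopy in (H2) are filtered.

The bijection $N$ preserves $R$ and $\gr$, so $L$ is filtered, and so is $f_{\bb\bd}^{-1}=\sum_m(-L)^mN^{-1}$. Hence $f_{\bg\bd}$ has a right inverse up to filtered homotopy. The same argument for the handleslide from $\bg$ to $\bd$, using a small translate of $\bg$, gives it a left inverse. So $\CF(\ba,\bg)$ has the type of $\CF(\ba,\bd)$, which is that of $\CF(\ba,\bb)$.
\end{proof}

\subsection{Changing the omitted arc}

\begin{prop}\label{prop:exchange}
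The type of the complex of a bridge diagram does not depend on the omitted arcs or on the basepoint.
\end{prop}

\begin{proof}
Take $z$ off all the circles $\alpha_i$ and $\beta_i$. We compare omitting $b_0$ with omitting $b_1$; the argument for underpasses is the same. By Lemma \ref{lem:moves}(i) we may apply an isotopy of the plane to the whole diagram. So we may assume that $b_0,b_1,\dots,b_g$ are real intervals, in this order. Then both $(\beta_1,\beta_2,\dots,\beta_g)$ and $(\beta_0,\beta_2,\dots,\beta_g)$ carry the zero grading.

The complement of $\bigcup\beta_i$ in $\Sigma$ consists of two copies of $S^2\setminus\bigcup b_i$. Let $\Pi$ be the closure of the copy which does not contain $z$. It is a planar surface with boundary $\beta_0\cup\dots\cup\beta_g$. Let $s\subset\Pi$ be the lift of the real segment between $b_0$ and $b_1$. It meets $\beta_0$ and $\beta_1$ orthogonally.

Call a simple closed curve $\gamma\subset\Pi$ \emph{good} if it misses $\beta_2,\dots,\beta_g$ and meets $s$ exactly once, orthogonally. We claim that $(\gamma,\beta_2,\dots,\beta_g)$ then has a unique grading which vanishes on the subtorus
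\[ S=(\gamma\cap s)\times\beta_2\times\dots\times\beta_g. \]
The torus misses $\nabla$ because $\beta_2,\dots,\beta_g$ are $\iota$-invariant. Along $S$ every $t_i$ and every $\dot t_i^{\,2}$ is real, so $\Delta\Theta^2$ is real there. It remains to show that $\Theta^2$ has winding number zero along $\gamma$, with the other coordinates fixed. After a small perturbation, $\gamma$ projects to a Jordan curve in $\C$ which encloses exactly one of $b_0,b_1$, together with some number $m$ of the other overpasses. Along this curve $\Theta^2$ is a constant multiple of
\[ \dot t^{\,2}\,\prod_{k\ge2}(t-t_k)^2\Big/P(t), \]
whose winding number is $2+2m-(2m+2)=0$. This proves the claim. For $\gamma=\beta_0$ or $\beta_1$, the grading is the zero grading.

Now push $\beta_1$ into the interior of $\Pi$ through good curves. Slide it over $\beta_2,\dots,\beta_g$ in turn, along bands in $\Pi$ which miss $s$. The result cobounds an annulus in $\Pi$ with $\beta_0$, and we move it across this annulus to $\beta_0$, again through good curves. All these moves avoid $z$. The gradings vary continuously during the isotopies. They agree across each handleslide, since both vanish on $S$. By Lemma \ref{lem:moves}, the type is unchanged.

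Finally, move $z$ along a generic path in $\Sigma$. It crosses the circles one at a time. Just before each crossing, change the omitted arcs so that the circle to be crossed is left out.
\end{proof}

We may therefore speak of the type of a bridge diagram. It is invariant under deformations of the diagram.

\begin{cor}\label{cor:reroute}
Two bridge diagrams which differ only in the route of one arc have the same type.
\end{cor}

\begin{proof}
Omit that arc. The two Heegaard diagrams and their gradings are then identical.
\end{proof}

\subsection{Stabilization}

Suppose that $a_0$ and $b_0$ meet at $v\in\tau$. After a deformation, they form a horizontal segment near $v$, with $a_0$ on the left. To \emph{stabilize} at $v$, shorten $a_0$ and $b_0$ by a small $\epsilon$, and insert the overpass $[v-\epsilon,v]$ and the underpass $[v,v+\epsilon]$.

\begin{lem}\label{lem:stab}
Stabilization preserves the type.
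\end{lem}

\begin{proof}
Omit $a_0$ and $b_0$ in both diagrams. Choose a small disk about $v$ which meets no other arc of the old diagram, and take $\epsilon$ smaller than its radius. Let $B\subset\Sigma$ be its preimage, and put $z$ on $\partial B$. Stabilization leaves the Riemann surface $\Sigma\setminus B$ unchanged. It replaces $B$ by an $\iota$-invariant punctured torus $E$, in which the two new circles meet once, orthogonally, at the point $c$ over $v$. The new anti-diagonal meets $\Sym^g(\Sigma\setminus B)\times E$ only where the first factor lies in $\nabla$, so the almost complex structure in (H3) can be taken standard near it. Hence $\bx\mapsto\bx\cup c$ is a chain isomorphism, and we need only check that it preserves $R$.

We may assume that $v$ was positive. In the new diagram $v$ is negative and $v\pm\epsilon$ are positive. Thus $P_-$ is multiplied by $t-v$, and the factor $t-v$ of $P_+$ becomes $(t-v)^2-\epsilon^2$. Fix either family of arcs, and let $t_{g+1}$ be the coordinate on its new arc.

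To compute $\vartheta^-(\bx\cup c)$, keep $t_{g+1}=v$. The new factors $t_i-t_{g+1}$ in $\Omega_-$ cancel the new factors of $P_-(t_i)$, so $\vartheta^-(\bx\cup c)=\vartheta^-(\bx)$.

The function $\Omega_+$ is multiplied by
\[ \frac{\dot t_{g+1}}{(t_{g+1}-v)^2-\epsilon^2}\cdot\frac{t_{g+1}-v}{P_+(t_{g+1})}\cdot\prod_{i=1}^g\frac{(t_i-t_{g+1})(t_i-v)}{(t_i-v)^2-\epsilon^2}, \]
where $P_+$ is the old polynomial. The first factor has constant argument, and the others tend uniformly to nonzero constants as $\epsilon\to0$. So $\vartheta^+(\bx\cup c)\to\vartheta^+(\bx)$.

The right angle at $c$ contributes nothing to Equation \ref{eq:R}. Therefore $R(\bx\cup c)\to R(\bx)$. Both lie in $\frac12\Z$, so they are equal for small $\epsilon$.
\end{proof}

\subsection{Reidemeister moves}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After smoothing corners, a bridge diagram is a knot diagram together with a subdivision into underpasses and overpasses. We first show that the type does not depend on the subdivision.

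On each edge between consecutive crossings, the parity of the number of division points is determined by the knot diagram. So any two subdivisions have a common refinement, up to sliding points along edges, and it is obtained from each by inserting pairs of adjacent points. Such a pair creates a short arc with no crossings, say an overpass $b_*$ inside an underpass $a$. Move $b_*$ along $a$ towards an endpoint $v$ of $a$. When it reaches a crossing with an overpass $b_k$, reroute $b_k$ to cross on the other side of $b_*$. Up to planar isotopy this moves $b_*$ past the crossing, and by Corollary \ref{cor:reroute} it preserves the type. Once $b_*$ is next to $v$, we have the stabilization at $v$ of the original bridge diagram, and Lemma \ref{lem:stab} applies.

By Reidemeister's theorem, it remains to compare two knot diagrams related by a Reidemeister move. We subdivide them so that they differ in a single overpass.
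\begin{enumerate}[(I)]
\item Put one division point on the loop of the kink, and the same point on the unkinked strand. The move reroutes the overpass which ends at this point.
\item Put the upper strand in an overpass and the lower strand in an underpass. The move reroutes the upper strand.
\item Put the top strand in an overpass and the bottom strand in an underpass. Put the middle strand in underpasses, except for a short overpass where it crosses the bottom strand. The move reroutes the top strand to the other side of this short overpass.
\end{enumerate}
In each case, use the same subdivision of the two diagrams outside the region of the move. By Corollary \ref{cor:reroute} they have the same type. Remark \ref{rmk:type} now gives the theorem for both $R$ and $\rho$. All the maps we used respect $\gr$ and $\mathrm{Spin}^c$ structures.
\end{proof}

\section{FUTURE DIRECTIONS}

The definition of $R$ in Section \ref{sec:filt} makes sense for oriented links. If the determinant of the link is zero, however, admissibility is no longer automatic and would have to be arranged during the exchange of arcs. We have not done this. It would also be interesting to know whether the equivalences of Theorem \ref{thm:main} can be made natural up to filtered homotopy.

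\end{document}
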